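\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\renewcommand{\AA}{{\mathbb A}}
\newcommand{\Rb}{\RR_\infty}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Xan}{X^{\an}}
\newcommand{\cGr}{\widehat{\mathrm{Gr}}}

\begin{document}

\title{Faithful tropicalisation and non-crossing graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Cueto--H\"abich--Werner
and Draisma--Postinghel that the tropicalisation map of the Grassmannian of
planes has a continuous, torus-equivariant section. One formula defines the
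section everywhere, also at points with infinite coordinates. The same method
applies to linear spaces and to Cayley's hyperdeterminant. For matrices of rank
at most two it gives a fully equivariant section away from zero rows and
columns, and we show that some such restriction is necessary.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$ and a non-Archimedean valuation
$v:K\to\Rb:=\RR\cup\{\infty\}$, possibly trivial. Let $X$ be a closed subvariety
of $\AA^n$ or of $\Gm^n$, with coordinates $x_1,\ldots,x_n$. The points of its
Berkovich space $\Xan$ are the ring valuations $w:K[X]\to\Rb$ that extend $v$;
they may be infinite on non-zero elements. The topology is that of pointwise
convergence, where $\Rb$ is a half-open interval. The tropicalisation $\Trop(X)$
is the image of
\[ \trop:\Xan\to\Rb^n,\qquad w\mapsto(w(x_1),\ldots,w(x_n)), \]
and we say that $w$ lies \emph{above} $\trop(w)$.

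Cueto, H\"abich, and Werner \cite{CHW} discovered that $\trop$ has a continuous
section for the Grassmannian of planes. They glue it from charts adapted to a
phylogenetic tree and to a pattern of infinite coordinates. Draisma and
Postinghel \cite[Theorem 5.1]{DP} proved a torus-equivariant version for the
affine cone. They use stable intersections of tropical lines, a stratification
of the boundary, and a deformation argument for equivariance. Gubler, Rabinoff,
and Werner obtained a section over the multiplicity-one locus of any subvariety
of a torus \cite{GRW16}, and criteria for its continuity across torus orbits
\cite{GRW17}. Manon and Yang \cite{MY} used the representation theory of
$\mathrm{SL}_2$ to construct a section over the finite points of the tropical
Grassmannian, for the trivially valued field $\mathbb C$.

Our main purpose is to prove the theorem of Draisma and Postinghel from little
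more than Gauss's lemma and the three-term Pl\"ucker relation. For each way of
placing the indices on a circle, expand a function $f$ in non-crossing Pl\"ucker
monomials and take the least $\xi$-weight of a term. This is a lower bound for
$w(f)$ for all $w$ above $\xi$. We show that \emph{the largest of these finitely
many bounds is the section}. Continuity is then visible from the formula, and
equivariance follows formally. No trees, strata, initial ideals or affinoid
algebras are needed.

Several ideas come from earlier work. Both \cite{CHW} and \cite{DP} use that the
section picks out the extremal point of each fibre, and our parameterisation of
the Grassmannian is that of \cite{DP} in different coordinates. Non-crossing
monomials go back to Kempe \cite{Kempe}. Speyer and Sturmfels
\cite[Section 4]{SS} combined them with circular orders to compute initial
ideals, and Howard, Manon, and Millson \cite{HMM} related them to weightings of
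trees. Lemma~\ref{lm:Key} below is a valuation-theoretic form of those results,
with a direct proof. Max-min formulas for valuations and adapted monomial bases
are central in the work of Kaveh and Manon \cite{KM}. We use none of the
theorems of these papers in our proofs.

Here are the standard facts that we do use. For $\xi\in\Rb^n$ and a polynomial
$F=\sum_\alpha c_\alpha x^\alpha$, put
\[ v_\xi(F):=\min_\alpha\,(v(c_\alpha)+\alpha\cdot\xi), \]
with $0\cdot\infty=0$. For real $\xi$ we also allow Laurent polynomials. This
expression is continuous in $\xi$, and $v_\xi$ is a valuation by Gauss's lemma.
The ultrametric inequality gives
\begin{equation}\label{eq:bound}
v_\xi(F)\le w(F|_X)\qquad\text{for all $w\in\Xan$ above $\xi$.}
\end{equation}
Finally, every $w\in\Xan$ has the form $f\mapsto v(f(x))$ for a point $x\in X(L)$
over an algebraically closed valued extension $(L,v)$ of $K$. Indeed, extend $w$
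to an algebraic closure of the fraction field of $K[X]/w^{-1}(\infty)$.

Section~\ref{sec:Least} contains the formal part of the argument, and
Section~\ref{sec:Linear} illustrates it on linear spaces. The main theorem is
proved in Section~\ref{sec:Grassmannian}, which relies only on
Section~\ref{sec:Least}. The last two sections treat the other varieties in the
abstract of \cite{DP}. In Section~\ref{sec:RankTwo} we correct the theorem given
there on rank-two matrices, and in Section~\ref{sec:Cayley} we prove the theorem
on the hyperdeterminant without a computer.

\section{Least valuations and torus actions}\label{sec:Least}

We order functions $K[X]\to\Rb$ pointwise. Let a torus $\Gm^m$, possibly trivial,
act on $X$ by scaling the coordinates, and let $A\in\ZZ^{n\times m}$ be the matrix
whose rows are their weights. Write $f=\sum_{\beta\in\ZZ^m}f_\beta$ for the weight
decomposition of $f\in K[X]$. As in \cite[Section 3]{DP}, for $\tau\in\RR^m$ and
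$w\in\Xan$ set
\[ \mu(\tau,w)(f):=\min_\beta\,(w(f_\beta)+\beta\cdot\tau). \]
This is a valuation: if $w$ comes from $x\in X(L)$, then it is $v_\tau$ applied to
the Laurent polynomial $f(t\cdot x)$ in $t$. It lies above $\trop(w)+A\tau$. The
formula also shows that $\mu(\tau,\cdot)$ preserves the order, and that
\[ \mu(\tau,\mu(\tau',w))=\mu(\tau+\tau',w),\qquad \mu(0,w)\le w. \]
In particular, $\RR^m$ acts on the image $Z\subseteq\Xan$ of $\mu$. A section
$\sigma$ of $\trop$ is \emph{equivariant} if
$\sigma(\xi+A\tau)=\mu(\tau,\sigma(\xi))$ for all $\xi$ and $\tau$. Taking $\tau=0$
shows that such a section has its values in $Z$.

\begin{prop}\label{prop:Max}
Let $U\subseteq\Trop(X)$ be stable under $A\RR^m$. For each $\xi\in U$ let
$s_1(\xi),\ldots,s_r(\xi)$ be functions $K[X]\to\Rb$, with each $s_k(\xi)(f)$
continuous in $\xi$. Suppose that, for every $\xi\in U$,
\begin{enumerate}
\item[(a)] $s_k(\xi)\le w$ for all $k$ and all $w\in\Xan$ above $\xi$; and
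\item[(b)] some $s_k(\xi)$ is a point of $\Xan$ above $\xi$.
\end{enumerate}
Then $\sigma:=\max_k s_k$ is a continuous, equivariant section $U\to Z$ of
$\trop$, and $\sigma(\xi)$ is the least valuation above $\xi$.
\end{prop}

\begin{proof}
Let $w=s_k(\xi)$ be as in (b). By (a), $w$ equals $\sigma(\xi)$ and is least in its
fibre. A maximum of finitely many continuous functions is continuous, so $\sigma$
is a continuous section. For $\xi':=\xi+A\tau$, leastness gives
$\sigma(\xi')\le\mu(\tau,\sigma(\xi))$ and $\sigma(\xi)\le\mu(-\tau,\sigma(\xi'))$.
Applying $\mu(\tau,\cdot)$ to the second inequality, we obtain
\[ \sigma(\xi')\le\mu(\tau,\sigma(\xi))\le\mu(0,\sigma(\xi'))\le\sigma(\xi').
\qedhere \]
\end{proof}

\section{Linear spaces}\label{sec:Linear}

Let $Y\subseteq\AA^n$ be a linear subspace. Call $J\subseteq[n]$ a \emph{basis} if
the $x_j$ with $j\in J$ form a basis of the dual of $Y$. Every $f\in K[Y]$ is then
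represented by a unique polynomial $f_J$ in these variables. The following is
\cite[Theorem 2.1]{DP}, with the same section.

\begin{thm}\label{thm:Linear}
The formula $\sigma_Y(\eta)(f):=\max_J v_\eta(f_J)$, where $J$ runs over all bases,
defines a continuous section $\Trop(Y)\to Y^{\an}$. It sends $\eta$ to the least
valuation above $\eta$.
\end{thm}

\begin{proof}
Each $s_J(\eta):f\mapsto v_\eta(f_J)$ is a valuation, and condition (a) of
Proposition~\ref{prop:Max} holds by \eqref{eq:bound}. For (b) we need a basis $J$
with
\begin{equation}\label{eq:lin}
s_J(\eta)(x_i)\ge\eta_i\quad\text{for all }i,
\end{equation}
since the reverse inequalities follow from (a).

Let $d_J$ be the determinant of $(x_j)_{j\in J}$ in fixed coordinates on $Y$. For
any $\eta\in\RR^n$, choose a basis $J$ maximising $\sum_{j\in J}\eta_j-v(d_J)$. For
$i\notin J$, Cramer's rule gives $x_i=\sum_{j\in J}c_{ij}x_j$ on $Y$, with
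$c_{ij}=\pm d_{J-j+i}/d_J$. Maximality says that $v(c_{ij})+\eta_j\ge\eta_i$, which
is \eqref{eq:lin}. So the finitely many closed subsets of $\Rb^n$ defined by
\eqref{eq:lin} cover $\RR^n$, and hence they cover $\Rb^n$.
\end{proof}

\section{Grassmannians of planes}\label{sec:Grassmannian}

Let $X:=\cGr(2,m)\subseteq\AA^{\binom m2}$ be the affine cone over the Grassmannian
of planes. Its points have coordinates $x_{ij}=\det(P_i,P_j)$, where
$P_1,\ldots,P_m$ are vectors in a plane. We put $x_{ji}=-x_{ij}$ and
$\xi_{ji}=\xi_{ij}$. The torus $\Gm^m$ acts by $x_{ij}\mapsto t_it_jx_{ij}$.

A monomial $x^G$ in the $x_{ij}$ with $i<j$ is the same thing as a loopless graph
$G$ on $[m]$, with multiple edges allowed. Place $1,\ldots,m$ in this order on a
circle and draw the edges as chords. We call $G$ and $x^G$ \emph{non-crossing} if
$G$ has no two edges $ik,jl$ with $i<j<k<l$. The Pl\"ucker relation
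\[ x_{ik}x_{jl}=x_{ij}x_{kl}+x_{il}x_{jk} \]
replaces the diagonals of a convex quadrilateral by pairs of opposite sides, and
so lowers the total length of the chords. There are only finitely many graphs
with a given number of edges, so repeated use of the relation writes every
$f\in K[X]$ as a linear combination of non-crossing monomials. The same holds
when the vertices are placed on the circle in any other order $\pi\in S_m$. For
each $f$ and $\pi$, fix a polynomial $f_\pi$ that represents $f$ and whose
monomials are non-crossing for the order $\pi$.

\begin{thm}\label{thm:Grassmannian}
The map $\trop:Z\to\Trop(\cGr(2,m))$ has a continuous, $\RR^m$-equivariant
section, namely
\[ \sigma(\xi)(f):=\max_{\pi\in S_m}v_\xi(f_\pi). \]
Moreover, $\sigma(\xi)$ is the least valuation above $\xi$.
\end{thm}

To verify condition (b) of Proposition~\ref{prop:Max} we need a supply of
valuations. The vectors $P_i=t_i\cdot(1,u_1+\cdots+u_{i-1})$ define a homomorphism
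\[ \theta:K[X]\to K[t_1,\ldots,t_m,u_1,\ldots,u_{m-1}],\qquad
x_{ij}\mapsto t_it_j(u_i+\cdots+u_{j-1})\quad(i<j). \]
For $(\tau,a)\in\Rb^m\times\Rb^{m-1}$ set $w_{\tau,a}:=v_{(\tau,a)}\circ\theta$. This
is a point of $\Xan$ that depends continuously on $(\tau,a)$, and
\begin{equation}\label{eq:param}
w_{\tau,a}(x_{ij})=\tau_i+\tau_j+\min\{a_i,\ldots,a_{j-1}\}\qquad(i<j).
\end{equation}
The first lemma is the familiar nearest-neighbour ordering of an ultrametric
space.

\begin{lm}\label{lm:Order}
For every $\xi\in\Trop(X)$ one can renumber $[m]$ so that some $w_{\tau,a}$ lies
above $\xi$.
\end{lm}

\begin{proof}
Write $\xi_{ij}=v(\det(P_i,P_j))$ with $P_i\in L^2$. As $L$ is infinite, after
applying an element of $\mathrm{SL}_2(L)$ we may assume that every non-zero $P_i$
has a non-zero first coordinate. Then $P_i=\lambda_i\cdot(1,y_i)$ with
$\lambda_i,y_i\in L$, and
\[ \xi_{ij}=\tau_i+\tau_j+\eta_{ij},\qquad\text{where }\tau_i:=v(\lambda_i)
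\text{ and }\eta_{ij}:=v(y_j-y_i). \]
Renumber greedily, so that $y_{i+1}$ is nearest to $y_i$ among
$y_{i+1},\ldots,y_m$. For $j>i+1$ we then have $\eta_{i,i+1}\ge\eta_{ij}$, and hence
also $\eta_{i+1,j}\ge\min\{\eta_{i,i+1},\eta_{ij}\}=\eta_{ij}$. Together with the
ultrametric inequality, this gives
$\eta_{ij}=\min\{\eta_{i,i+1},\eta_{i+1,j}\}$. By induction on $j-i$, we get
$\eta_{ij}=\min\{a_i,\ldots,a_{j-1}\}$ with $a_k:=\eta_{k,k+1}$. Now compare with
\eqref{eq:param}.
\end{proof}

\begin{lm}\label{lm:Key}
If $f=\sum_G c_Gx^G$ in $K[X]$, where the $G$ are distinct non-crossing graphs,
then for all $(\tau,a)\in\Rb^m\times\Rb^{m-1}$ we have
\[ w_{\tau,a}(f)=\min_G\,(v(c_G)+w_{\tau,a}(x^G)). \]
\end{lm}

\begin{proof}
Discard the terms with $c_G=0$. Both sides are continuous in $(\tau,a)$, so it
suffices to treat a dense set of parameters. We may thus assume that $(\tau,a)$
is real and that no non-trivial integer combination of its coordinates equals
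$0$ or a difference $v(c_G)-v(c_H)$; this excludes only countably many
hyperplanes. In particular, the $a_k$ are distinct.

\emph{Label} each edge $ij$, $i<j$, with the index $k\in\{i,\ldots,j-1\}$ for which
$a_k$ is smallest. Let $d_i$ be the degree of the vertex $i$ in $G$, and let $e_k$
be the number of edges of $G$ with label $k$. By \eqref{eq:param},
\[ w_{\tau,a}(x^G)=\sum_i d_i\tau_i+\sum_k e_ka_k. \]
We claim that the numbers $d_i,e_k$ determine the non-crossing graph $G$. Given
this, the terms $c_Gx^G$ have pairwise distinct valuations, and the lemma follows.

If all $e_k$ vanish, then $G$ has no edges. Otherwise, among the labels that
occur take the label $k$ with $a_k$ largest. Among the edges of $G$ with that label
take an edge $ij$ with $j-i$ smallest. Suppose that a vertex strictly between $i$
and $j$ lies on an edge of $G$. That edge does not cross $ij$, so its ends span a
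proper subinterval of $[i,j]$. Its label $l$ therefore satisfies $a_l\ge a_k$. The
choice of $k$ forces $l=k$, which contradicts the choice of $ij$.

Hence $i$ is the last vertex $\le k$ of positive degree, and $j$ is the first vertex
$>k$ of positive degree. So the numbers determine an edge of $G$. Delete one copy
of this edge, lower $d_i,d_j,e_k$ by one, and the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Grassmannian}]
Apply Proposition~\ref{prop:Max} with $U=\Trop(X)$ and
$s_\pi(\xi)(f):=v_\xi(f_\pi)$. These are continuous in $\xi$, and (a) is
\eqref{eq:bound}. Given $\xi$, let $\pi$ be the order from Lemma~\ref{lm:Order}. In
that numbering some $w_{\tau,a}$ lies above $\xi$, and Lemma~\ref{lm:Key} says that
$w_{\tau,a}=s_\pi(\xi)$. This is (b).
\end{proof}

\begin{re}
Lemma~\ref{lm:Key} with real $(\tau,a)$ shows that the non-crossing monomials are
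linearly independent, so $f_\pi$ is in fact unique. Also, adding $c\in\RR$ to all
coordinates of $\xi$ adds $dc$ to the value of $\sigma(\xi)$ on forms of degree $d$.
Thus $\sigma$ descends to the projective Grassmannian, which gives
\cite[Theorem 1.1]{CHW}.
\end{re}

\section{Rank-two matrices}\label{sec:RankTwo}

Now let $X$ be the variety of $m\times p$-matrices of rank at most two, on which
$\Gm^m\times\Gm^p$ acts by scaling rows and columns. According to
\cite[Theorem 6.1]{DP}, there is a continuous section on all of $\Trop(X)$. This
fails at the boundary.

\begin{prop}\label{prop:Counter}
For $m,p\ge3$, the map $\Xan\to\Trop(X)$ has no continuous section.
\end{prop}

\begin{proof}
For $q=1,2,\ldots$ consider
\[ \xi^{(q)}=\begin{bmatrix}0&0&0\\0&0&0\\q+1&q+1&q\end{bmatrix},\qquad
\zeta^{(q)}=\begin{bmatrix}1/q&0&0\\0&0&0\\\infty&\infty&\infty\end{bmatrix}, \]
with any further entries equal to $\infty$. Over a suitable $L$, these lift to a
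matrix with two equal rows and to a matrix with only two non-zero rows. So both
sequences lie in $\Trop(X)$, and so does their common limit.

Let $g:=x_{11}x_{22}-x_{12}x_{21}$. Every $w$ above $\zeta^{(q)}$ has $w(g)=0$. For $w$
above $\xi^{(q)}$, expanding the vanishing $3\times3$-determinant along its last row
gives $w(x_{33}g)\ge q+1$, so that $w(g)\ge1$. Hence $\sigma(\cdot)(g)$ is
discontinuous at the limit for every section $\sigma$.
\end{proof}

Other examples of discontinuity across torus orbits appear in \cite{GRW17}. In
the present example, the step of \cite{DP} that fails is the choice of a
compatible spanning tree of $K_{m,p}$ that stays connected when the row tending
to infinity is removed.

Away from infinite rows and columns, the construction of \cite{DP} does work. It
is even equivariant for the whole torus, a point left open in
\cite[Remark 6.2]{DP}.

\begin{thm}\label{thm:RankTwo}
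Let $U\subseteq\Trop(X)$ consist of the matrices with a finite entry in every row
and every column. Then $\trop$ has a continuous, $\RR^{m+p}$-equivariant section
$U\to Z$.
\end{thm}

\begin{proof}
Let $Y\subseteq X$ be the linear space of matrices $(z_j-y_i)_{ij}$. For $\xi\in U$
put
\[ \tau_i:=\min_j\xi_{ij},\qquad\rho_j:=\min_i(\xi_{ij}-\tau_i),\qquad
\eta_{ij}:=\xi_{ij}-\tau_i-\rho_j. \]
These depend continuously on $\xi$. The matrix $\eta$ is non-negative and has a
zero in every row and every column.

Let $w$ lie above $\xi$ and come from $x\in X(L)$. Scale the rows and columns of $x$
to obtain a matrix $x'$ with valuations $\eta$. Its rows generate a finitely
generated, torsion-free module over the valuation ring $O$ of $L$, and this module
is therefore free of rank at most two. Hence $x'_{ij}=\det(P_i,Q_j)$ with
$P_i,Q_j\in O^2$. All these vectors have non-zero reductions, because every row and
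column of $x'$ contains a unit. The residue field is infinite, so after applying an
element of $\mathrm{SL}_2(O)$ all their first coordinates are units. Consequently,
\[ x_{ij}=\lambda_i\kappa_j(z_j-y_i)\qquad\text{with }v(\lambda_i)=\tau_i,\
v(\kappa_j)=\rho_j. \]
The point $(z_j-y_i)_{ij}$ defines a valuation $w'\in Y^{\an}\subseteq\Xan$ above
$\eta$. In particular, $\eta\in\Trop(Y)$. The ultrametric inequality and
Theorem~\ref{thm:Linear} give
\[ w\ge\mu((\tau,\rho),w')\ge\mu((\tau,\rho),\sigma_Y(\eta))=:s(\xi). \]
Since $s(\xi)$ lies above $\xi$ and is continuous in $\xi$,
Proposition~\ref{prop:Max} applies with $r=1$.
\end{proof}

\section{Cayley's hyperdeterminant}\label{sec:Cayley}

Let $X^0\subseteq\Gm^8$ be the hypersurface defined by Cayley's hyperdeterminant
$\Delta$ in the variables $x_{ijk}$, $i,j,k\in\{0,1\}$, with the natural action of
$\Gm^2\times\Gm^2\times\Gm^2$. Put $h:=x_{011}x_{101}x_{110}/x_{111}$ and
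\[ a:=\frac{x_{000}x_{111}}h,\quad b:=\frac{x_{100}x_{011}}h,\quad
c:=\frac{x_{010}x_{101}}h,\quad d:=\frac{x_{001}x_{110}}h. \]
With $D:=(1-b)(1-c)(1-d)$, completing the square gives the well-known identity
\begin{align*}
\Delta/h^2&=a^2+b^2+c^2+d^2-2(ab+ac+ad+bc+bd+cd)+4a+4bcd\\
&=(a-b-c-d+2)^2-4D.
\end{align*}
The next result is \cite[Theorem 7.3]{DP}, where it is proved by solving linear
programs.

\begin{thm}
The map $\trop$ has a continuous, $\RR^6$-equivariant section $\Trop(X^0)\to Z$.
\end{thm}

\begin{proof}
Let $R$ be the Laurent polynomial ring in the seven variables other than
$x_{000}$, and let $R':=R[z]/(z^2-D)$. Consider the homomorphism of $R$-algebras
\[ \iota:R[a]/(\Delta)\to R',\qquad a\mapsto b+c+d-2+2z. \]
Every valuation $w$ on $X^0$ is induced by one on $R'$. Indeed, $\iota$ is an
isomorphism if $2\ne0$ in $K$, and otherwise $a=b+c+d$ at every point of $X^0$ and we
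take for $z$ a square root of $D$ in $L$. If $w$ lies above $\xi$, then
$w(z)=w(D)/2\ge v_\xi(D)/2$, and so
\begin{equation}\label{eq:quad}
w(g_0+g_1z)\ge\nu_\xi(g_0+g_1z):=\min\{v_\xi(g_0),\,v_\xi(g_1)+v_\xi(D)/2\}
\end{equation}
for all $g_0,g_1\in R$. For each $f\in K[X^0]$ fix $N$ and a representative
$F\in R[a]$ of $a^Nf$, and set $s(\xi)(f):=\nu_\xi(\iota F)-Nv_\xi(a)$. This is
continuous in $\xi$ and satisfies (a). The eight maps that interchange $0$ and $1$
in some of the three index positions preserve $\Delta$, and they turn $s$ into
$s_1,\ldots,s_8$. It remains to check (b) for this family.

Fix $\xi\in\Trop(X^0)$, and let $\alpha,\beta,\gamma,\delta$ be the values of $v_\xi$ on
$a,b,c,d$. The eight maps permute the monomials $ah,bh,ch,dh$ transitively. The
antipodal map fixes each of them and interchanges $ah^2$ and $bcdh^2$. So we may
assume that
\[ \beta+\gamma+\delta\le\alpha\le\min\{\beta,\gamma,\delta\}. \]
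Then $\alpha\le0$, and one of $\beta,\gamma,\delta$, say $\beta$, is at most $0$.

First we show that $\nu_\xi$ is a valuation on $R'$. Let $g_0,g_1\in R$ be non-zero,
and let $\xi_{100}$ vary over the half-line where $\beta\le0$, with the other
coordinates fixed. Then $v_\xi(g_0^2)$ is piecewise linear with even slopes, and
$v_\xi(g_1^2D)$ is piecewise linear with odd slopes. They agree at only finitely
many points, so by continuity
\[ v_\xi(g_0^2-g_1^2D)=2\nu_\xi(g_0+g_1z) \]
on the whole half-line. This identity is trivial if $g_0$ or $g_1$ is zero. Now
extend $v_\xi$ from $R$ to a valuation on the quadratic extension $R'$. Its values on
$g_0+g_1z$ and $g_0-g_1z$ are both at least $\nu_\xi(g_0+g_1z)$, and by the identity
they add up to twice that number. Hence the extension equals $\nu_\xi$.

Next we show that $\nu_\xi(\iota a)=\alpha$. The inequality $\le$ follows from
\eqref{eq:quad} for any $w$ above $\xi$. All terms of $\Delta/h^2$ other than $4bcd$
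have weight at least $2\alpha$. Since $\xi\in\Trop(X^0)$, so does $4bcd$. It follows
that $v_\xi(4D)\ge2\alpha$. Also $v_\xi(b+c+d-2)\ge\alpha$, and hence
$\nu_\xi(\iota a)\ge\alpha$.

Thus $\nu_\xi\circ\iota$ is finite on $a$ and extends to a valuation on $K[X^0]$. This
valuation lies above $\xi$ and equals $s(\xi)$, so Proposition~\ref{prop:Max}
applies.
\end{proof}

\begin{thebibliography}{GRW17}

\bibitem[CHW14]{CHW}
Maria Angelica Cueto, Mathias H\"abich, and Annette Werner.
Faithful tropicalization of the Grassmannian of planes.
\emph{Math. Ann.}, 360:391--437, 2014.

\bibitem[DP14]{DP}
Jan Draisma and Elisa Postinghel.
Faithful tropicalisation and torus actions.
arXiv:1404.4715. Statements are quoted from the arXiv text; published in
\emph{Manuscripta Math.}, 149, 2016.

\bibitem[GRW16]{GRW16}
Walter Gubler, Joseph Rabinoff, and Annette Werner.
Skeletons and tropicalizations.
\emph{Adv. Math.}, 294:150--215, 2016.

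\bibitem[GRW17]{GRW17}
Walter Gubler, Joseph Rabinoff, and Annette Werner.
Tropical skeletons.
\emph{Ann. Inst. Fourier}, 67(5):1905--1961, 2017.

\bibitem[HMM08]{HMM}
Benjamin Howard, Christopher Manon, and John Millson.
The toric geometry of triangulated polygons in Euclidean space.
arXiv:0810.1352.

\bibitem[KM16]{KM}
Kiumars Kaveh and Christopher Manon.
Khovanskii bases, higher rank valuations and tropical geometry.
arXiv:1610.00298.

\bibitem[Kem94]{Kempe}
Alfred B. Kempe.
On regular difference terms.
\emph{Proc. London Math. Soc.}, 25, 1894.

\bibitem[MY18]{MY}
Christopher Manon and Jihyeon Jessie Yang.
Tropical geometry and Newton--Okounkov cones for Grassmannian of planes from
compactifications.
arXiv:1806.06817.

\bibitem[SS04]{SS}
David Speyer and Bernd Sturmfels.
The tropical Grassmannian.
\emph{Adv. Geom.}, 4(3):389--411, 2004.

\end{thebibliography}

\end{document}
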